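# The Martin boundary of critical Galton-Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a critical Galton-Watson tree conditioned on the size of a very remote generation. Which trees can be seen near the root? The candidates are encoded by the space-time Martin boundary of the population size. We determine the minimal boundary for every critical offspring law, with no further moment assumption. It consists of the original tree, Kesten's tree, the complete tree when the offspring number $L$ is bounded, and a family of trees whose number of infinite spines grows linearly. The tree with growth rate $\theta>0$ exists if and only if
$$\mathbb E\big[(1+L)^{1/4+\kappa/2}e^{2\sqrt{2\theta L}/\sigma}\big]<\infty,$$
where $\sigma^2$ is the offspring variance and $\kappa$ is an explicit multiple of $\theta$ involving the third moment. For every $\theta$ below the resulting threshold, we show that this tree is the local limit when generation $n$ is conditioned to have about $\sigma^2\theta n^2/2$ members, and we find the exact asymptotics of the probability of that event. The proofs use multiple spines and, in one step, the discounted size-biasing of Harris, Johnston and Pardo.

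## 1. Introduction

### 1.1. Critical Galton-Watson trees and their conditioned limits

Let $L$ have law $(p_k)_{k\ge0}$ and generating function $f$. We assume throughout that $\mathbb E[L]=1$ and $p_0>0$, and we set $d=\sup\{k:p_k>0\}\in[2,\infty]$. Let $\mathbb P_k$ be the law of the ordered Galton-Watson forest with $k$ roots, and put $\mathbb P=\mathbb P_1$. Write $Z_n$ for the size of generation $n$, $P(k,l)$ for the transition matrix of $Z$, and $\mathcal F_n$ for the $\sigma$-algebra generated by the forest up to generation $n$.

A law $\mathbb Q$ on locally finite trees is a *Gibbs law* if there is a function $H$ such that
$$
\frac{d\mathbb Q}{d\mathbb P}\Big|_{\mathcal F_n}=H(n,Z_n)\qquad\text{for all }n\ge0. \tag{1.1}
$$
Thus, given $Z_n$, the first $n$ generations have the same law under $\mathbb Q$ as under $\mathbb P$. The extreme Gibbs laws form the minimal space-time Martin boundary of $Z$.

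These laws arise from conditioning. For $r\le n$, the law $\mathbb P(\,\cdot\mid Z_n=z_n)$ has density
$$
\mathbb P_{Z_r}(Z_{n-r}=z_n)\big/\mathbb P(Z_n=z_n) \tag{1.2}
$$
on $\mathcal F_r$. Laws are said to converge *locally* if their restrictions to each $\mathcal F_r$ converge. By (1.2), every locally finite local limit of these conditioned trees is a Gibbs law.

Three Gibbs laws are immediate. The first is $\mathbb P$. The second is the law $\mathbb Q_0$ of Kesten's tree [10], for which $H(n,k)=k$. The third, present when $d<\infty$, is the point mass $\mathbb Q_\infty$ at the complete $d$-ary tree.

For geometric offspring, Abraham, Bouaziz and Delmas [1] found a further one-parameter family, which appears when $z_n$ has order $n^2$. Their analysis uses the closed form of the iterates of $f$. The problem we address is to find all Gibbs laws for an arbitrary critical offspring law.

### 1.2. Main results

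Put
$$a_j=\mathbb E\binom Lj\in[0,\infty],\qquad b=a_2=\tfrac12\operatorname{Var}(L).$$
When $\mathbb E[L^3]<\infty$, define
$$
\kappa(\theta)=\theta\Big(1-\frac{a_3}{b^2}\Big),\qquad 
\Theta=\Big\{\theta>0:\ \mathbb E\Big[(1+L)^{\frac14+\frac{\kappa(\theta)}2}e^{2\sqrt{\theta L/b}}\Big]<\infty\Big\}.
$$
Otherwise let $\Theta=\emptyset$. Let $\theta_c=\sup(\Theta\cup\{0\})$, so that $\Theta$ is $(0,\theta_c)$, possibly together with its right endpoint.

**Theorem 1.** *Let $\theta>0$. The equation $Ph=e^\theta h$ has a non-zero solution $h:\{0,1,\dots\}\to[0,\infty)$ if and only if $\theta\in\Theta$. In that case the solution is unique up to a constant factor. One multiple of it, denoted $h_\theta$, satisfies*
$$
h_\theta(k)\sim\frac{e^{-y/2}}{2\sqrt\pi\,y}\,(yk)^{\frac14+\frac{\kappa(\theta)}2}e^{2\sqrt{yk}}\quad\text{as }k\to\infty,\qquad y=\theta/b. \tag{1.3}
$$

For $\theta\in\Theta$, let $\mathbb Q_\theta$ be the Gibbs law with $H(n,k)=e^{-\theta n}h_\theta(k)/h_\theta(1)$. Our second result shows that the list is now complete.

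**Theorem 2.** *Every Gibbs law has a unique representation*
$$
\mathbb Q=\alpha\,\mathbb P+\int_{\{0\}\cup\Theta}\mathbb Q_\theta\,\pi(d\theta)+\alpha'\,\mathbb Q_\infty, \tag{1.4}
$$
*where $\alpha,\alpha'\ge0$, $\pi$ is a measure, and the total mass is one. The last term is absent if $d=\infty$.*

*Moreover, let $J_n$ count the individuals of generation $n$ that have an infinite line of descent. For $\theta\in\Theta$,*
$$
J_n/n\to\theta\qquad\text{and}\qquad Z_n/n^2\to b\theta\qquad\mathbb Q_\theta\text{-almost surely.}
$$

The relevant tail scale is therefore $e^{-\sqrt k}$. For instance, if $p_k\sim Ck^{-\beta}e^{-\gamma\sqrt k}$, then $\theta_c=b\gamma^2/4$, and $\theta_c\in\Theta$ exactly when $\beta>\frac54+\frac12\kappa(\theta_c)$. For heavier tails the boundary collapses.

**Corollary.** *Suppose that $\mathbb E[e^{\varepsilon\sqrt L}]=\infty$ for every $\varepsilon>0$. Then Kesten's tree is the only possible locally finite subsequential local limit of $\mathbb P(\,\cdot\mid Z_n=z_n)$, whatever the admissible values $z_n\ge1$.*

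Indeed, here $\Theta=\emptyset$ and $d=\infty$. Any limit gives probability zero to extinction, so $\alpha=0$ in (1.4).

### 1.3. Generations of quadratic size

Our last result identifies a conditioning that produces $\mathbb Q_\theta$. Let $\Delta=\gcd\{k:p_k>0\}$.

**Theorem 3.** *Let $z_n\in\Delta\mathbb N$ satisfy $\theta_n:=z_n/(bn^2)\to\theta\in(0,\theta_c)$. Then, for fixed $k\ge1$ and $r\ge0$,*
$$
\mathbb P_k(Z_{n-r}=z_n)\sim e^{-\theta r}h_\theta(k)\,\frac{\Delta\,e^{\theta/(2b)}}{b^2n^2}\,(\theta n)^{-\kappa(\theta_n)}\,e^{-z_n/(bn)}. \tag{1.5}
$$
*Consequently $\mathbb P(\,\cdot\mid Z_n=z_n)$ converges locally to $\mathbb Q_\theta$.*

As a check, take $p_k=2^{-k-1}$. Then $b=1$, $\kappa=0$ and $h_\theta(1)=1$, and (1.5) agrees with the exact formula $\mathbb P(Z_n=z)=n^{z-1}/(n+1)^{z+1}$.

Theorem 3 needs no exponential moment, and it cannot extend to $\theta>\theta_c$, where $h_\theta$ does not exist. We do not determine the limit when $z_n/(bn^2)$ tends to $0$ or to a point of $[\theta_c,\infty]$. In those cases Theorem 2 lists the locally finite possibilities.

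### 1.4. Outline of proofs

Harris, Johnston and Pardo [8] study samples from heavy-tailed trees by biasing a population of size $k$ by $k(k-1)\cdots(k-j+1)q^k$. The falling factorial creates $j$ spines, and the discount $q<1$ removes the need for moments. They then undo the bias with a Gamma integral. We use the same biases in one step, Lemma 2.

First, every function $H$ in (1.1) is a *positive* combination of these discounted biases. Letting $q\uparrow1$ transfers the problem from $Z$ to the number of spines. That number never decreases, and its weight for staying put is exactly one. This forces $H$ to be a mixture of exponentials in time, apart from one exceptional term.

It remains to find the positive eigenvectors of the spine dynamics, which is composition with $g(x)=x+bx^2+\cdots$. In the variable $1/x$, the map $g$ is close to translation by $-b$. The Gamma integral
$$
x^j=\int_0^\infty\frac{y^{j-1}}{(j-1)!}\,e^{-y/x}\,dy
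$$
therefore suggests the eigenvector $y^{j-1}/(j-1)!$, with eigenvalue $e^{by}$. We show that this guess becomes accurate after multiplication by $j^\kappa$.

The main difficulty is to exclude other eigenvectors sustained by repeated giant births. We do so by comparing a late giant birth with one at the root. Finally, the independent populations born off the spines give a local limit theorem under $\mathbb Q_\theta$, and undoing the change of measure yields Theorem 3.

### 1.5. Further discussion of related work

The potential theory of critical processes goes back to Kesten, Ney and Spitzer [11]. The space-time boundary is discussed by Athreya and Ney [6, Chapter II], and the supercritical case was studied by Lootgieter [12] and by Abraham and Delmas [4]. Overbeck [15] treated some explicit continuous-time processes. For critical trees, the closest work is [1], which extends a result of [3] and finds the local limits in the geometric case. We know of no earlier description of the boundary for a general critical law.

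Nagaev and Vakhtel obtained the asymptotics of $\mathbb P(Z_n=z)$ for $z=O(n)$ under finite variance [14], and for $z=o(n^2)$ under an exponential moment [13]. Theorem 3 reaches the scale $n^2$, where the non-universal factor $h_\theta$ first appears.

Multiple spines were developed by Harris and Roberts [9]. Abraham and Debs [2] obtained trees with finitely many spines by penalisation. The discounted version in [8] has been extended to several types in [5].

Two further devices below are standard. One is to deduce exponential time dependence from a holding weight. The other is to obtain local large deviations from a local limit theorem under a tilted law. Apart from textbook probability, the proofs use only Hausdorff's moment theorem [7, Section VII.3] and the asymptotics of the Bessel function $I_0$.

### 1.6. Overview

Section 2 introduces the spines. Section 3 finds the eigenvectors and proves Theorem 1. Section 4 proves Theorem 2. In Section 5 we invert the change of measure and prove Theorem 3.

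## 2. Spines and changes of measure

### 2.1. Notation

Power series are formal, with coefficients in $[0,\infty]$, and $0\cdot\infty=0$. We write $[x^l]\phi$ for a coefficient of $\phi$, and $\phi\preceq\psi$ for coefficientwise inequality. Set
$$
g(x)=\sum_{j\ge1}a_jx^j,\qquad Q(j,l)=[x^l]\,g(x)^j,
$$
and let $G_n$ be the $n$-fold composition of $g$. Then
$$
Q(j,j)=1,\quad Q(j,j+1)=jb,\quad Q^n(j,l)=[x^l]\,G_n^j,\quad G_n\succeq x+nbx^2 .
$$
For $j\ge1$, $Q(j,l)$ vanishes unless $j\le l\le jd$. Sorting the $l$-subsets of a generation by their sets of parents gives
$$
\mathbb E_k\binom{Z_1}{l}=\sum_j\binom kjQ(j,l). \tag{2.1}
$$

Let $D=\{(n,k):n\ge0,\ 0\le k\le d^n\}$, where $\infty^0=1$. A function $H:D\to[0,\infty)$ is *harmonic* if $H(n,k)=\mathbb E_k[H(n+1,Z_1)]$ on $D$.

### 2.2. Expansion in discounted size-biasings

**Lemma 1.** *Formula (1.1) gives a bijection between Gibbs laws and harmonic functions on $D$ with $H(0,1)=1$.*

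*Proof.* A harmonic function defines a consistent family of laws, and hence a Gibbs law. Conversely, a Gibbs law determines $H$ on $S=\{(n,k):\mathbb P(Z_n=k)>0\}$, and the harmonicity equation holds there.

Given $(n,k)\in D$, choose $k'\ge k$ with $(n,k')\in S$. Since $P(k',l)\ge p_0^{k'-k}P(k,l)$, the sum $\sum_lP(k,l)H(n+1,l)$ is finite and involves only points of $S$. Taking this sum as $H(n,k)$ gives the unique harmonic extension to $D$. ∎

**Lemma 2.** *The harmonic functions on $D$ are exactly the functions*
$$
H(n,k)=\sum_{j=0}^k\binom kjc_j(n), \tag{2.2}
$$
*where the coefficients are finite, non-negative, and satisfy*
$$
c_j(n)=\sum_lQ(j,l)\,c_l(n+1),\qquad(n,j)\in D. \tag{2.3}
$$

*Proof.* Let $H$ be harmonic, let $N>n$, and put $q=\mathbb P(Z_{N-n}=0)$. Decompose $H(n,k)=\mathbb E_k[H(N,Z_{N-n})]$ according to the set of roots with descendants in generation $N-n$. This gives
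$$
H(n,k)=\sum_j\binom kjq^{k-j}\,c_j^N(n),
$$
where
$$c_j^N(n)=\mathbb E_j\big[H(N,Z_{N-n});\ \text{all $j$ roots have descendants in generation }N-n\big]\ge0 .$$
This is the expansion in discounted size-biasings announced in Section 1.4. By binomial inversion,
$$c_j^N(n)=\sum_i\binom ji(-q)^{j-i}H(n,i).$$
Criticality gives $q\to1$ as $N\to\infty$. Hence $c_j^N(n)$ has a finite limit $c_j(n)\ge0$, and (2.2) holds.

For any function of the form (2.2) with non-negative coefficients, (2.1) and Tonelli's theorem give
$$
\mathbb E_k[H(n+1,Z_1)]=\sum_j\binom kj\sum_lQ(j,l)\,c_l(n+1).
$$
Induction on $k$ shows that harmonicity is equivalent to (2.3). ∎

The coefficient $c_0(n)$ is constant and contributes a multiple of $\mathbb P$. From now on, vectors $c$ are indexed by $j\ge1$.

### 2.3. The spine measure

A non-negative solution of (2.3) defines a random *skeleton*. If generation $n$ contains $j$ spines and $c_j(n)>0$, these have $m_1,\dots,m_j\ge1$ spine children with probability
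$$
a_{m_1}\cdots a_{m_j}\,\frac{c_{m_1+\dots+m_j}(n+1)}{c_j(n)}. \tag{2.4}
$$
The number $J_n$ of spines is a non-decreasing Markov chain with transition probabilities $Q(j,l)c_l(n+1)/c_j(n)$. We write $\mathbf P_j$ and $\mathbf E_j$ for probability and expectation when the skeleton starts with $j$ spines.

Now suppose that $Qc=e^\theta c$ with $c\ge0$ and $c_1>0$. Set $c_j(n)=e^{-\theta n}c_j$ and $h(k)=\sum_{j\ge1}\binom kjc_j$. Construct a forest with $k\ge1$ roots as follows.

1. The initial spines form a given non-empty set $A$ of roots with probability $c_{|A|}/h(k)$.
2. The skeleton evolves according to (2.4).
3. Given the skeleton, a spine with $m$ spine children has $i$ children in total with probability $\binom imp_i/a_m$. Its spine children form a uniform $m$-subset of them. These choices are independent.
4. All other individuals reproduce independently with law $(p_i)$.

**Lemma 3.** *On $\mathcal F_n$, this forest has density $e^{-\theta n}h(Z_n)/h(k)$ with respect to $\mathbb P_k$. Given $\mathcal F_n$, we have $J_n=j$ with probability $\binom{Z_n}jc_j/h(Z_n)$.*

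*Proof.* A forest up to generation $n$, together with a non-empty set $A$ of spines in that generation, determines all earlier spines. In the probability of this configuration, a spine with $i$ children, of which $m$ are spines, contributes
$$a_m\cdot\binom im\frac{p_i}{a_m}\cdot\binom im^{-1}=p_i.$$
The ratios of the $c$'s telescope. The configuration thus has probability $e^{-\theta n}c_{|A|}/h(k)$ times the $\mathbb P_k$-probability of the forest. Sum over $A$. ∎

The subtrees off the skeleton are almost surely finite. So the spines are exactly the individuals with an infinite line of descent, in agreement with the notation of Theorem 2.

## 3. Behaviour of the spines

In Sections 3.1–3.3, $g=x+bx^2+a_3x^3+\cdots$ may be any series with non-negative coefficients and $b>0$. This generality will allow us to truncate $g$. The skeleton is still defined by (2.4).

Fix $\theta>0$ and write $y=\theta/b$ and $\kappa=\kappa(\theta)$. Put
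$$
w_j=\frac{y^{j-1}}{(j-1)!}\,j^\kappa,\qquad A(\theta)=\sum_{j\ge1}a_jw_j,
$$
with $A(\theta)=\infty$ if some $a_j$ is infinite. The estimates of Sections 3.1 and 3.2 are uniform when $\theta$ ranges over a compact subset of $(0,\infty)$ on which $A$ is bounded.

### 3.1. One generation under the Gamma weights

Define
$$K(j,m)=e^{-\theta}Q(j,j+m)\,\frac{w_{j+m}}{w_j}.$$
In particular, $K(j,0)=e^{-\theta}$ and $K(j,1)=\theta e^{-\theta}(1+1/j)^\kappa$.

**Lemma 4.** *Suppose $A(\theta)<\infty$. Then $\sum_mK(j,m)<\infty$ for all $j\ge1$. As $j\to\infty$,*
$$
\sum_mK(j,m)=1+O(j^{-2}). \tag{3.1}
$$
*Moreover, for each fixed $m$ and each fixed $\beta\ge0$,*
$$
K(j,m)\to e^{-\theta}\frac{\theta^m}{m!},\qquad\sum_{i}i^\beta K(j,i)=O(1). \tag{3.2}
$$

*Proof.* For $l\le l'$,
$$
\frac{w_{l+l'}}{w_lw_{l'}}=y\,\frac{(l-1)!\,(l'-1)!}{(l+l'-1)!}\Big(\frac{l+l'}{ll'}\Big)^\kappa\le y\,2^{1-l}(2l)^{|\kappa|}\le C.
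$$
Hence $\sum_lQ(j,l)w_l\le C^{j-1}A(\theta)^j$, which proves the first claim.

Write $(j)_m=j(j+1)\cdots(j+m-1)$. Expanding $g^j$ gives
$$
e^\theta K(j,m)=\sum_{\substack{m_1,\dots,m_j\ge0\\ m_1+\dots+m_j=m}}a_{m_1+1}\cdots a_{m_j+1}\,\frac{y^m(1+m/j)^\kappa}{(j)_m}. \tag{3.3}
$$
Since $(j)_{m+m'}\ge(j)_m(j)_{m'}$, each summand is at most $t_{m_1}\cdots t_{m_j}$, where
$$
t_m=\frac{a_{m+1}y^m(1+m/j)^{|\kappa|}}{(j)_m}\le A(\theta)\,(1+m)^{2|\kappa|}\binom{j+m-1}{m}^{-1}.
$$
We have $t_0=1$ and $t_m=O(j^{-m})$ for fixed $m$.

Choose an integer $M>2|\kappa|+\beta+4$. For $j>M$ and $m\ge M$, the binomial coefficient above is at least $\max(j,m)^M/M!$. It follows that
$$
\sum_{m\ge3}(1+m)^\beta t_m=O(j^{-3}),\qquad\sum_{m\ge0}(1+m)^\beta t_m=1+O(j^{-1}). \tag{3.4}
$$
As $1+\sum m_i\le\prod(1+m_i)$, we obtain
$$e^\theta\sum_m(1+m)^\beta K(j,m)\le\big(1+O(j^{-1})\big)^j=O(1).$$
This is the moment bound in (3.2).

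Now sum (3.3) over $m$. By (3.4), the terms with some $m_i\ge3$ contribute $O(j\cdot j^{-3})$. Those with at least two entries equal to $2$ contribute $O(j^2t_2^2)=O(j^{-2})$. The remaining terms have $r$ entries equal to $1$ and at most one entry equal to $2$. Their total is
$$
\sum_{r\ge0}\binom jr\frac{\theta^r(1+r/j)^\kappa}{(j)_r}
+a_3y^2\sum_{r\ge0}j\binom{j-1}r\frac{\theta^r(1+(r+2)/j)^\kappa}{(j)_{r+2}}.
$$
Uniformly in $r\ge0$, the summands of the two sums are respectively
$$
\frac{\theta^r}{r!}\Big(1+\frac{\kappa r-r(r-1)}j+O\Big(\frac{(1+r)^C}{j^2}\Big)\Big)
\quad\text{and}\quad
\frac{\theta^r}{r!\,j}\Big(1+O\Big(\frac{(1+r)^C}{j}\Big)\Big).
$$
This gives the pointwise limit in (3.2), and shows that
$$
\sum_mK(j,m)=1+\frac{\kappa\theta-\theta^2+a_3\theta^2/b^2}{j}+O(j^{-2}).
$$
The numerator vanishes by the definition of $\kappa$. ∎

### 3.2. Existence and uniqueness

**Proposition 5.** *If $A(\theta)<\infty$, then $Qc=e^\theta c$ has a strictly positive solution $c^\theta$ with $c_j^\theta=w_j(1+O(1/j))$. Every non-negative solution is a multiple of $c^\theta$.*

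*Proof.* Put $s_j=\sum_{m\ge1}K(j,m)/(1-e^{-\theta})$. By Lemma 4, $s_j\in(0,\infty)$ and $s_j=1+O(j^{-2})$. Let $Y$ be the Markov chain that jumps from $j$ to $j+m$, for $m\ge1$, with probability proportional to $K(j,m)$. Define
$$
u_j=E\Big[\prod_{n\ge0}s_{Y_n}\ \Big|\ Y_0=j\Big].
$$
The chain is strictly increasing, so $u_j\in(0,\infty)$ and $u_j=1+O(1/j)$. Conditioning on $Y_1$ gives
$$(1-e^{-\theta})u_j=\sum_{m\ge1}K(j,m)u_{j+m}.$$
Thus $c_j^\theta=w_ju_j$ is a solution. The associated chain $J$ has increment law
$$
\mathbf P_j(J_1=j+m)=K(j,m)\,u_{j+m}/u_j. \tag{3.5}
$$

We claim that there is $\delta>0$ such that
$$
\liminf_{l\to\infty}\mathbf P_i(J\text{ visits }l)\ge\delta\qquad\text{for all }i. \tag{3.6}
$$
Observe $J$ only at its jumps. By (3.2) and (3.5), a jump from any $j\ge j_*$ exceeds $m$ with probability at most $Cm^{-2}$, for suitable $j_*$ and $C$. A jump from any state equals $1$ with probability at least some $\delta_0>0$.

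If $l-R>i$ and the chain misses $[l-R,l]$, it must jump from some $j<l-R$ to a point beyond $l$. The finitely many states $j<j_*$ contribute $o(1)$ to the probability of this event as $l\to\infty$. The other states contribute at most $C\sum_{m>R}m^{-2}$, which is below $1/2$ for large $R$. So (3.6) holds with $\delta=\delta_0^R/2$.

Let $c'$ be any non-negative solution, and put $v=c'/c^\theta$ and $v_*=\inf v$. Then $v(J_n)-v_*$ is a non-negative martingale. Optional stopping and (3.6) give
$$
\limsup_{l\to\infty}\,(v(l)-v_*)\le\delta^{-1}(v(i)-v_*)\qquad\text{for every }i.
$$
Taking the infimum over $i$ shows that $v(l)\to v_*$. In particular $v$ is bounded. Since $J_n\to\infty$, we get $v(i)=\lim_n\mathbf E_i[v(J_n)]=v_*$ for all $i$. ∎

### 3.3. Giant births

**Proposition 6.** *If $Qc=e^\theta c$ has a non-zero, finite, non-negative solution, then $A(\theta)<\infty$.*

*Proof.* The equation gives
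$$
(e^\theta-1)c_j=\sum_{l>j}Q(j,l)c_l\ge jb\,c_{j+1}. \tag{3.7}
$$
By the equality, the support of $c$ has no largest element. By the inequality, the support is closed downwards. Thus every $c_j$ is positive. Since
$$
\sum_ma_mc_m=e^\theta c_1, \tag{3.8}
$$
every $a_m$ is finite.

For a series $\phi$ without constant term, put $\Lambda(\phi)=\sum_lc_l\,[x^l]\phi$. This functional is monotone for $\preceq$, and $\Lambda(G_n^j)=e^{\theta n}c_j$.

Call a spine *giant* if it has at least six spine children. We show that a skeleton started with four spines contains only finitely many giants.

When there are $j$ spines, a given one has $m$ spine children with probability
$$
\frac{a_m\Lambda(x^mg^{j-1})}{e^\theta c_j}\le\frac{a_m\Lambda(g^{j+m-1})}{e^\theta c_j}=\frac{a_mc_{j+m-1}}{c_j}.
$$
For $m\ge2$, (3.7) gives $jc_{j+m-1}\le Cc_{j+m-2}$. The expected number of giants in generation $n$ is therefore at most
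$$
C\sum_{m\ge6}a_m\mathbf E_4\Big[\frac{c_{J_n+m-2}}{c_{J_n}}\Big]
=\frac{Ce^{-\theta n}}{c_4}\sum_{m\ge6}a_m\Lambda\big(x^{m-2}G_n^4\big). \tag{3.9}
$$

We now compare with a birth at the root. For $m\ge6$,
$$G_n^{m-4}\succeq(x+nbx^2)^{m-4}\succeq(nb)^2x^{m-2}.$$
Hence, for $n\ge1$,
$$
\Lambda\big(x^{m-2}G_n^4\big)\le(nb)^{-2}\Lambda(G_n^m)=(nb)^{-2}e^{\theta n}c_m .
$$
By (3.8), the quantity (3.9) is $O(n^{-2})$. So there are $\mathbf P_4$-almost surely finitely many giants.

The Markov property now shows that
$$
\tilde c_j=c_j\,\mathbf P_j(\text{there is no giant})
$$
is not identically zero. Conditioning on the first generation gives $\tilde Q\tilde c=e^\theta\tilde c$, where $\tilde Q$ is built from the polynomial $\tilde g=\sum_{m\le5}a_mx^m$.

Proposition 5 applies to $\tilde g$. This polynomial has the same $b$ and $a_3$ as $g$, and hence the same weights $w_j$. Therefore $c_j\ge\tilde c_j\ge\delta w_j$ for some $\delta>0$ and all $j$. Finally, (3.8) gives $\delta A(\theta)\le e^\theta c_1<\infty$. ∎

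### 3.4. From spines to population size

We return to the series $g$ of the offspring law. When $A(\theta)<\infty$, define
$$h_\theta(k)=\sum_{j\ge1}\binom kjc_j^\theta.$$

**Lemma 7.** *We have $A(\theta)<\infty$ if and only if $\theta\in\Theta$. For such $\theta$, (1.3) holds, and for each $\varepsilon>0$ there is $\gamma>0$ such that*
$$
\sum_{j:\,|j/\sqrt{yk}-1|>\varepsilon}\binom kjc_j^\theta=O\big(e^{-\gamma\sqrt k}\big)\,h_\theta(k). \tag{3.10}
$$
*On $(0,\theta_c)$, the asymptotic formula (1.3) is locally uniform in $\theta$, and each $c_j^\theta$ is continuous in $\theta$.*

*Proof.* We may assume $a_3<\infty$. Put $\rho=\sqrt{yk}$ and $T_j=\rho^{2j}/(j!)^2$. Then
$$
\binom kjw_j=y^{-1}j^{\kappa+1}\,T_j\prod_{i<j}\Big(1-\frac ik\Big),
\qquad
\sum_{j\ge0}T_j=I_0(2\rho)\sim\frac{e^{2\rho}}{\sqrt{4\pi\rho}}.
$$
Since $T_{j+1}/T_j=\rho^2/(j+1)^2$, the indices with $|j/\rho-1|>\varepsilon$ carry a fraction of the last sum that is exponentially small in $\rho$. The factor $j^{\kappa+1}$ does not change this. For the other indices, the product equals $e^{-y/2+O(\varepsilon)+o(1)}$.

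Letting $k\to\infty$ and then $\varepsilon\to0$, we find that $\sum_j\binom kjw_j$ is asymptotic to the right side of (1.3). As $A(\theta)=\mathbb E\big[\sum_j\binom Ljw_j\big]$, the first assertion follows. Since $c_j^\theta\sim w_j$, so do (1.3) and (3.10).

On a compact subset of $(0,\theta_c)$ we have $w_j(\theta)\le Cw_j(\theta_*)$ for some $\theta_*<\theta_c$. So $A$ is bounded there, and all the estimates are uniform.

If $\theta'\to\theta$, dominated convergence shows that any subsequential pointwise limit $c$ of $c^{\theta'}$ solves $Qc=e^\theta c$. It also satisfies $c_j\sim w_j(\theta)$. By uniqueness, $c=c^\theta$. ∎

*Proof of Theorem 1.* A solution of $Ph=e^\theta h$ has $h(0)=0$. Apply Lemma 2 to $H(n,k)=e^{-\theta n}h(k)$, noting that each $j$ satisfies $(n,j)\in D$ for large $n$. The non-negative solutions are exactly the functions $h(k)=\sum_j\binom kjc_j$ with $c\ge0$ and $Qc=e^\theta c$. The theorem now follows from Propositions 5 and 6 and Lemma 7. ∎

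## 4. Decomposing a Gibbs law

### 4.1. Separating the time variable

Let $n_j=\min\{n:d^n\ge j\}$. Write $\gamma^\theta=c^\theta/c_1^\theta$ for $\theta\in\Theta$, and $\gamma^0=(1,0,0,\dots)$.

**Lemma 8.** *Every non-negative solution of (2.3) can be written, for $j\ge1$, as*
$$
c_j(n)=\int_{\{0\}\cup\Theta}e^{-\theta n}\gamma_j^\theta\,\pi(d\theta)+\eta_j(n),
$$
*where $\pi$ is a finite measure and $\eta$ is a non-negative solution of (2.3) with $\eta_j(n)=0$ for $n>n_j$.*

*Proof.* The shifted array $c(n+1)$ also solves (2.3) on $D$. Since $Q(j,j)=1$, it is at most $c(n)$. Thus $c(n)-c(n+1)$ is another non-negative solution. Iterating, we see that each sequence $(c_j(n))_{n\ge n_j}$ is completely monotone.

By Hausdorff's theorem, such a sequence is the moment sequence of a unique finite measure on $[0,1]$. Separate the atom at $0$ and parametrise $(0,1]$ by $e^{-\theta}$. This gives
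$$
c_j(n)=\int_{[0,\infty)}e^{-\theta n}\nu_j(d\theta)+\eta_j(n),\qquad n\ge n_j,
$$
with $\eta\ge0$ and $\eta_j(n)=0$ for $n>n_j$.

If $Q(j,l)>0$, then $n_l\le n_j+1$. So for $n>n_j$, equation (2.3) contains no $\eta$ term. Uniqueness in the moment problem gives
$$
e^\theta\nu_j(d\theta)=\sum_lQ(j,l)\,\nu_l(d\theta). \tag{4.1}
$$
The integral part therefore solves (2.3) on all of $D$, and hence so does $\eta$.

Put $\pi=\nu_1$, which is finite because $n_1=0$. Since $Q(j,j+1)>0$, (4.1) shows that every $\nu_j$ is absolutely continuous with respect to $\pi$. For $\pi$-almost every $\theta$, the vector $\gamma$ of densities satisfies $Q\gamma=e^\theta\gamma$ and $\gamma_1=1$.

If $\theta=0$, this forces $jb\,\gamma_{j+1}=0$ for all $j$, so $\gamma=\gamma^0$. If $\theta>0$, Propositions 5 and 6 and Lemma 7 give $\theta\in\Theta$ and $\gamma=\gamma^\theta$. ∎

### 4.2. The exceptional term

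**Lemma 9.** *If $d=\infty$, then $\eta=0$. If $d<\infty$, then $\eta_j(n)=0$ unless $j=d^n$.*

*Proof.* If $d=\infty$, then $n_j\le1$ for every $j$. So $\eta(2)=0$, and (2.3) gives $\eta=0$.

Let $d<\infty$. All of $a_1,\dots,a_d$ are positive and finite, so $xg'-g\preceq Cxg$ for some $C$. The identity $x(g^l)'-lg^l=lg^{l-1}(xg'-g)$ then gives
$$
(l'-l)\,[x^{l'}]g^l\le Cl\,[x^{l'-1}]g^l .
$$
Applying this twice, we find $\delta>0$ such that
$$
[x^{l'}](x^2g^l)\ge\delta\,Q(l,l')\qquad\text{whenever }l\ge4\text{ and }l'\ge3l/2. \tag{4.2}
$$

Suppose that $\eta_j(n)>0$ for some $j<d^n$. Run the skeleton of $\eta$ from $j$ spines in generation $n$. It stays on the support of $\eta$, so $d^{N-1}<J_N\le d^N$ for all $N\ge n$. The sequence $J_N/d^N$ is also non-increasing, so it has a positive limit. Hence $J_{N+1}/J_N\to d\ge2$ almost surely.

For $r\ge1$,
$$
G_{r+1}^{j+1}\succeq rb\,x^2G_{r+1}^j=rb\sum_lQ^r(j,l)\,x^2g^l .
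$$
Since $(n,j+1)\in D$, we may iterate (2.3) from that point. Together with (4.2), this gives
$$
\eta_{j+1}(n)\ge\delta rb\,\eta_j(n)\,\mathbf P\big(J_{n+r}\ge4,\ J_{n+r+1}\ge\tfrac32J_{n+r}\big).
$$
The right side tends to infinity with $r$, which is a contradiction. ∎

### 4.3. Proof of Theorem 2

Combine Lemmas 1, 2, 8 and 9. The constant $c_0$ gives the term $\alpha\mathbb P$, and the integral in Lemma 8 gives the integral in (1.4). The harmonic function associated with $\eta$ is supported on $k=d^n$, so it gives a multiple of $\mathbb Q_\infty$.

For uniqueness, note that $\mathbb Q$ determines
$$
c_0=\alpha\qquad\text{and}\qquad c_1(n)=\int e^{-\theta n}\pi(d\theta)+\alpha'\mathbf 1_{\{n=0\}} .
$$
These determine $\alpha$, $\pi$ and $\alpha'$.

Now let $\theta\in\Theta$ and use the construction of Lemma 3. At each step $J$ increases with probability $1-e^{-\theta}$, whatever its past. Thus
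$$
J_n\ \text{dominates a binomial variable with parameters }n\text{ and }1-e^{-\theta}. \tag{4.3}
$$
By (3.2) and (3.5), the mean increment from state $j$ tends to $\theta$ as $j\to\infty$, and its second moment is bounded for large $j$. The strong law for martingales gives $J_n/n\to\theta$ almost surely.

By Lemma 3 and (3.10),
$$
\mathbb Q_\theta\big(|J_n/\sqrt{yZ_n}-1|>\varepsilon\big)\le C\,\mathbb Q_\theta\big[e^{-\gamma\sqrt{Z_n}}\big].
$$
The right side is summable in $n$, by (4.3) and $Z_n\ge J_n$. Hence $Z_n\sim J_n^2/y\sim b\theta n^2$ almost surely. ∎

## 5. Inverting the change of measure

Fix $k$, $r$, $z_n$, $\theta_n$ and $\theta$ as in Theorem 3, and put $n'=n-r$. For large $n$, let $\mathbb Q^{(n)}$ be the law of the forest of Lemma 3 with $k$ roots and eigenvector $c^{\theta_n}$. Then
$$
\mathbb P_k(Z_{n'}=z_n)=e^{\theta_nn'}\,\frac{h_{\theta_n}(k)}{h_{\theta_n}(z_n)}\,\mathbb Q^{(n)}(Z_{n'}=z_n). \tag{5.1}
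$$
The estimates of Section 3 hold uniformly along the sequence $\theta_n$.

### 5.1. Fluctuations of the population size

**Lemma 10.** *Under $\mathbb Q^{(n)}$, the variable $n^{-3/2}(Z_{n'}-z_n)$ converges in law to a centred Gaussian with variance $2b^2\theta$.*

*Proof.* Put
$$X_n=\sqrt{Z_{n'}/(bn)}-\sqrt{\theta_nn}.$$
Fix $u\in\mathbb R$ and let $\theta_n'=(\sqrt{\theta_n}+u/\sqrt n)^2$. The eigenvalue equation and the continuity in Lemma 7 give
$$
\mathbb Q^{(n)}\Big[\frac{h_{\theta_n'}(Z_{n'})}{h_{\theta_n}(Z_{n'})}\Big]
=e^{(\theta_n'-\theta_n)n'}\frac{h_{\theta'_n}(k)}{h_{\theta_n}(k)}
=e^{2u\sqrt{\theta_nn}+u^2+o(1)}.
$$
Define $R_n$ by
$$\frac{h_{\theta_n'}(z)}{h_{\theta_n}(z)}=R_n(z)\,e^{2u\sqrt{z/(bn)}}.$$
The previous display then reads
$$
\mathbb Q^{(n)}\big[R_n(Z_{n'})\,e^{2uX_n}\big]\to e^{u^2}. \tag{5.2}
$$

Let $\epsilon_n=\frac12(\kappa(\theta_n')-\kappa(\theta_n))=O(n^{-1/2})$. By Lemma 7, the ratio $R_n(z)/z^{\epsilon_n}$ is bounded above and below for $z\ge1$, and it tends to $1$ as $n,z\to\infty$. Since $1\le Z_{n'}\le Cn^2(1+|X_n|)^2$, we have
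$$R_n(Z_{n'})^{\pm1}\le C(1+|X_n|)\qquad\text{for large }n.$$

As (5.2) holds for every $u$, each exponential moment of $X_n$ is bounded for large $n$. In particular $X_n$ is tight, and so $R_n(Z_{n'})\to1$ in probability. By uniform integrability, $\mathbb Q^{(n)}[e^{2uX_n}]\to e^{u^2}$. Thus $X_n$ converges to a centred Gaussian with variance $1/2$. The lemma follows from the identity
$$Z_{n'}-z_n=2b\sqrt{\theta_n}\,n^{3/2}X_n+bnX_n^2.\qquad∎$$

### 5.2. Smoothing by the births off the spines

**Lemma 11.** *As $n\to\infty$,*
$$\mathbb Q^{(n)}(Z_{n'}=z_n)\sim\frac{\Delta}{2b\sqrt{\pi\theta}\,n^{3/2}}.$$

*Proof.* Call a spine *simple* if it has exactly one spine child. Generation $s$ contains at least $J_s-(J_{s+1}-J_s)$ simple spines. Let $E_n$ be the event that every generation $s\in[n/2,n]$ contains at least $\delta n$ simple spines.

For small $\delta$, (4.3) shows that $J_{\lceil n/2\rceil}\ge2\delta n$ outside an event of exponentially small probability. From a state $j\ge2\delta n$, an increment exceeds $\delta n$ with probability $O(n^{-3})$, by (3.5) and (3.2) with $\beta=3$. Hence
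$$
\mathbb Q^{(n)}(E_n^c)=O(n^{-2}). \tag{5.3}
$$

Let $f_m$ be the generating function of $Z_m$ under $\mathbb P$. Given the skeleton, the populations born off different spines are independent. The number of non-spine children of a simple spine has generating function $f'$. So a simple spine in generation $n'-m-1$ contributes the factor $f'(f_m(e^{it}))$ to the conditional characteristic function of $Z_{n'}$.

By convexity,
$$|f'(\zeta)|\le f'(|\zeta|)\le1-(1-p_1)(1-|\zeta|)\qquad\text{for }|\zeta|\le1.$$
Therefore, for large $n$ and some $\gamma>0$,
$$
\big|\mathbb Q^{(n)}[e^{itZ_{n'}};E_n]\big|\le\exp\Big(-\gamma n\sum_{1\le m\le n/3}\big(1-|f_m(e^{it})|\big)\Big). \tag{5.4}
$$

Under $\mathbb P$, the variable $Z_m$ has variance $2bm$. Its third moment is $O(m^2)$, because
$$\mathbb E\binom{Z_m}3=[x^3]G_m=ma_3+m(m-1)b^2.$$
Apply $1-\cos x\ge x^2/2-|x|^3/6$ to $t$ times the difference of two independent copies of $Z_m$. This gives $\varepsilon>0$ such that
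$$
1-|f_m(e^{it})|\ge bmt^2/2\qquad\text{whenever }m|t|\le\varepsilon .
$$
For $|t|\le\varepsilon$, keep only the terms $m\le\min(n/3,\varepsilon/|t|)$ in (5.4). For $\varepsilon\le|t|\le\pi/\Delta$, keep only $m=1$, noting that $|f(e^{it})|$ is bounded away from $1$ there. After decreasing $\gamma$, we obtain
$$
\big|\mathbb Q^{(n)}[e^{itZ_{n'}};E_n]\big|\le e^{-\gamma n^3t^2}+e^{-\gamma n},\qquad|t|\le\pi/\Delta. \tag{5.5}
$$

Both $Z_{n'}$ and $z_n$ belong to $\Delta\mathbb Z$. Fourier inversion gives
$$
n^{3/2}\,\mathbb Q^{(n)}(Z_{n'}=z_n,\,E_n)=\frac\Delta{2\pi}\int_{|v|\le\pi n^{3/2}/\Delta}\mathbb Q^{(n)}\big[e^{iv(Z_{n'}-z_n)/n^{3/2}};E_n\big]\,dv .
$$
By Lemma 10 and (5.3), the integrand converges pointwise to $e^{-b^2\theta v^2}$. By (5.5), we may pass to the limit in the integral, and the right side tends to $\Delta/(2b\sqrt{\pi\theta})$. Finally, (5.3) allows us to remove $E_n$. ∎

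### 5.3. Proof of Theorem 3

Since $\sqrt{\theta_nz_n/b}=\theta_nn$, Lemma 7 gives
$$
h_{\theta_n}(z_n)\sim\frac{b\,e^{-\theta/(2b)}}{2\sqrt\pi\,\theta}\,(\theta n)^{\frac12+\kappa(\theta_n)}e^{2\theta_nn},
\qquad h_{\theta_n}(k)\to h_\theta(k).
$$
Substituting these and Lemma 11 into (5.1) proves (1.5).

The density (1.2) therefore converges pointwise to $e^{-\theta r}h_\theta(Z_r)/h_\theta(1)$; both vanish when $Z_r=0$. This limit is the density of $\mathbb Q_\theta$ on $\mathcal F_r$. Scheffé's lemma gives the local convergence. ∎

## References

[1] R. Abraham, A. Bouaziz and J.-F. Delmas. Very fat geometric Galton-Watson trees. *ESAIM Probab. Stat.* 24 (2020).

[2] R. Abraham and P. Debs. Penalization of Galton-Watson processes. *Stochastic Process. Appl.* 130 (2020).

[3] R. Abraham and J.-F. Delmas. Local limits of conditioned Galton-Watson trees: the infinite spine case. *Electron. J. Probab.* 19 (2014).

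[4] R. Abraham and J.-F. Delmas. Asymptotic properties of expansive Galton-Watson trees. *Electron. J. Probab.* 24 (2019).

[5] O. Angtuncio Hernández, S. C. Harris and J. C. Pardo. Uniform sampling of multitype continuous-time Bienaymé-Galton-Watson trees. arXiv:2605.11264 (2026).

[6] K. B. Athreya and P. E. Ney. *Branching Processes.* Springer, 1972.

[7] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

[8] S. C. Harris, S. G. G. Johnston and J. C. Pardo. Universality classes for the coalescent structure of heavy-tailed Galton-Watson trees. *Ann. Probab.* 52 (2024).

[9] S. C. Harris and M. I. Roberts. The many-to-few lemma and multiple spines. *Ann. Inst. Henri Poincaré Probab. Stat.* 53 (2017).

[10] H. Kesten. Subdiffusive behavior of random walk on a random cluster. *Ann. Inst. Henri Poincaré Probab. Stat.* 22 (1986).

[11] H. Kesten, P. Ney and F. Spitzer. The Galton-Watson process with mean one and finite variance. *Theory Probab. Appl.* 11 (1966).

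[12] J.-C. Lootgieter. La σ-algèbre asymptotique d'une chaîne de Galton-Watson. *Ann. Inst. Henri Poincaré Sect. B* 13 (1977).

[13] S. V. Nagaev and V. I. Vakhtel. Limit theorems for probabilities of large deviations of a Galton-Watson process. *Discrete Math. Appl.* 13 (2003).

[14] S. V. Nagaev and V. I. Vakhtel. On the local limit theorem for a critical Galton-Watson process. *Theory Probab. Appl.* 50 (2006).

[15] L. Overbeck. Martin boundaries of some branching processes. *Ann. Inst. Henri Poincaré Probab. Stat.* 30 (1994).
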